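\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\exc}{\operatorname{excess}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}
\title{Complete minors and excess of random graphs near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph with excess $X\ge0$ has no complete minor of order larger than $\sqrt{2X}+3$. We show that near the critical point random graphs attain this bound asymptotically. If $p=\frac{1+\epsilon}{n}$ with $\epsilon^3n\to\infty$ and $\epsilon=o(1)$, then the Hadwiger numbers of $G(n,p)$ and of the random bipartite graph $G(n,n,p)$ are asymptotic to $\sqrt{4\epsilon^3n/3}$ and $\sqrt{8\epsilon^3n/3}$. In $G(n,p)$ the bound is also attained for every small fixed $\epsilon$, but not for fixed $np\geq 4.5$. A random $d$-regular graph with fixed $d\ge 3$ attains it if and only if $d\in\{3,4\}$. In particular, the largest complete minor of a random cubic graph has order $(1+o(1))\sqrt n$.
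\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Since the work of Erd\H{o}s and R\'enyi \cite{ER} it has been known that the largest component $L_1$ of $G(n,p)$ becomes a giant as $np$ passes $1$. A basic measure of its complexity is its \emph{excess}, the number of edges minus the number of vertices. In the weakly supercritical regime the excess was determined by {\L}uczak for $G(n,p)$, and by Do, Erde, Kang and Missethan for the binomial random bipartite graph $G(n,n,p)$. We write whp for `with probability tending to one'.

\begin{theorem}[\cite{Luczak,DEKM}]\label{t:excess}
Let $\epsilon^3n\to\infty$, $\epsilon=o(1)$ and $p=\frac{1+\epsilon}{n}$. In both models whp $L_1$ is the only component of positive excess, and
\[
\exc(L_1(G(n,p)))=(1+o(1))\tfrac23\epsilon^3n,\qquad \exc(L_1(G(n,n,p)))=(1+o(1))\tfrac43\epsilon^3n.
\]
\end{theorem}

The study of the excess in \cite{DEKM} is motivated by its influence on the structure of the giant component. Here we consider its influence on the \emph{Hadwiger number} $h(G)$, the largest $t$ for which $K_t$ is a minor of $G$. A connected minor of a connected graph $G$ has excess at most $\exc(G)$, and $K_t$ has excess $t(t-3)/2$. Hence, if $G$ is not a tree,
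\begin{equation}\label{e:bound}
h(G)\le\sqrt{2\exc(G)}+3 .
\end{equation}

Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} found the asymptotic value of $h(G(n,p))$ for constant $p$. Fountoulakis, K\"uhn and Osthus \cite{FKO1} showed that it is $\sqrt{n^2p/\log(np)}$ whenever $np\to\infty$ and $p=o(1)$. For bounded average degree they determined the order of magnitude, answering a question of Krivelevich and Sudakov \cite{KS} and proving a conjecture of Markstr\"om \cite{Mark}. Let $G_{n,d}$ denote the uniform random $d$-regular graph.

\begin{theorem}[\cite{FKO1,FKO2}]\label{t:FKO}
For fixed $c>1$ and $d\ge3$, whp $h(G(n,c/n))$ and $h(G_{n,d})$ are $\Theta(\sqrt n)$. For $p$ as in Theorem \ref{t:excess}, whp $h(G(n,p))=\Theta(\sqrt{\epsilon^3n})$.
\end{theorem}

Results of this kind have since been proved for expanders and for random subgraphs of other graphs, see \cite{Kriv,KN,EKK}. These also lose a constant factor, and to our knowledge the leading constant was not known in any case of Theorem \ref{t:FKO}.

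\subsection{Main results}
Asymptotic equality in \eqref{e:bound} is a strong requirement. It asks for a partition of $G$ into trees such that every two are adjacent and almost every two are joined by \emph{exactly} one edge. If the edges between the trees fell at random, then a proportion $1/e$ of the pairs would be missed. Our first result shows that such partitions nevertheless exist.

\begin{theorem}\label{t:gnp}
There is a constant $\epsilon_0>0$ such that the following holds. Let $\epsilon=\epsilon(n)\le\epsilon_0$ satisfy $\epsilon^3n\to\infty$, and let $p=\frac{1+\epsilon}{n}$. Then whp
\[
h(G(n,p))=(1+o(1))\sqrt{2\exc(L_1(G(n,p)))}.
\]
In particular, if $\epsilon=o(1)$, then whp $h(G(n,p))=(1+o(1))\sqrt{4\epsilon^3n/3}$.
\end{theorem}

The same holds for the bipartite model throughout the weakly supercritical regime.

\begin{theorem}\label{t:bip}
Let $\epsilon^3n\to\infty$, $\epsilon=o(1)$ and $p=\frac{1+\epsilon}{n}$. Then whp $h(G(n,n,p))=(1+o(1))\sqrt{8\epsilon^3n/3}$.
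\end{theorem}

Secondly, we obtain the sharp form of Markstr\"om's conjecture. Note that $G_{n,d}$ has excess $(d-2)n/2$.

\begin{theorem}\label{t:reg}
Whp $h(G_{n,3})=(1+o(1))\sqrt n$ and $h(G_{n,4})=(1+o(1))\sqrt{2n}$.
\end{theorem}

Finally, neither Theorem \ref{t:gnp} nor Theorem \ref{t:reg} extends to all degrees, and the latter is best possible.

\begin{theorem}\label{t:upper}
Let $G$ be $G_{n,d}$ with fixed $d\ge5$, or $G(n,c/n)$ with fixed $c\ge4.5$. Then there is a $\gamma>0$ such that whp $h(G)\le(1-\gamma)\sqrt{2\exc(L_1(G))}$.
\end{theorem}

\subsection{Key proof ideas}
If $\binom t2$ is close to the excess $X$, then a given spanning forest with $t$ trees yields a $K_t$ minor with probability about $e^{-X}$. So the question is whether there are more than $e^X$ essentially independent forests. For $d=3,4,5$ the number of spanning trees of $G_{n,d}$ is about $e^{0.837n}$, $e^{1.216n}$, $e^{1.483n}$ \cite{McKay}, while $X=0.5n$, $n$, $1.5n$. This explains Theorems \ref{t:reg} and \ref{t:upper}.

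The obstacle to using this count is that the trees have order $\sqrt X$, so that one edge can affect very many adjacencies and concentration inequalities are of little use. We therefore first set aside a long path, cut it into $t$ pieces, and attach the rest of the graph to these pieces by a forest whose trees have \emph{bounded} order. The forest is generated by non-backtracking walks, in the spirit of Wilson's algorithm \cite{Wilson}. The number of adjacent pairs of pieces then becomes a Lipschitz function. As in an argument of Frieze \cite{Frieze}, a second moment estimate with a small exponential error now suffices.

The second moment is the main difficulty. We bound the correlation between two forests by combining the regularity lemma with the entropy method of Radhakrishnan \cite{Rad} and Linial and Luria \cite{LL}, and we bound the probability of a large overlap by a recursion on trees. This gives a minor which is almost complete. The missing edges are supplied by subpaths of growing lengths, an idea of Fountoulakis, K\"uhn and Osthus \cite{FKO1,FKO2}.

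\subsection{Overview of the paper}
Section \ref{s:pre} contains notation and tools. In Section \ref{s:pair} we prove a lower bound for nearly regular random pairings, using an estimate on labellings whose proof is given in Section \ref{s:count}. In Section \ref{s:graphs} we prove Theorems \ref{t:gnp}--\ref{t:upper}, and in Section \ref{s:disc} we state some open problems. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{s:pre}
Logarithms are natural, and we omit inessential floors and ceilings. For $\beta,q\in[0,1]$ let
\begin{gather*}
\Ent(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta),\qquad I(q)=q+(1-q)\log(1-q),\\
\KL(\beta\|q)=\beta\log\tfrac\beta q+(1-\beta)\log\tfrac{1-\beta}{1-q}.
\end{gather*}
Note that $0\le I(q)\le q$, and that $\KL$ is jointly convex and lower semicontinuous.

Given degrees $(d_v)$, attach $d_v$ half-edges to each vertex $v$. A \emph{pairing} is a perfect matching of the half-edges, and it defines a multigraph. If $M=\binom t2$, then a uniform pairing on $t$ vertices of degree $t-1$ gives $K_t$ with probability
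\begin{equation}\label{e:Kt}
((t-1)!)^t/(2M-1)!!=e^{-M+O(t\log t)}.
\end{equation}

A \emph{switching} replaces two pairs by two other pairs on the same four half-edges. A random pairing is \emph{$\theta$-smooth} if a switching changes the probability of a pairing by a factor of at most $e^\theta$. This property is preserved by conditioning on the presence of some pairs. It implies that the distribution of the partner of a given half-edge is within a factor $e^\theta$ of uniform. If there are $m$ pairs, then any two pairings differ by at most $m$ switchings, so every event is at most $e^{\theta m}$ times as likely as under the uniform distribution.

The following is the usual consequence of Azuma's inequality, see \cite[Theorem 2.19]{Wormald}.

\begin{lemma}\label{l:azuma}
Let $\pi$ be a uniform pairing with $m$ pairs, and let $\pi,\sigma_1,\dots,\sigma_r$ be independent. Suppose that $f(\pi,\sigma)$ changes by at most $b$ under a switching or a change of one $\sigma_i$. Then $\Prob(|f-\E f|\ge a)\le2\exp\left(-\frac{a^2}{2(m+r)b^2}\right)$.
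\end{lemma}

The degree will enter our main argument through the following function. For $d\in\{3,4\}$, $x>0$ and $s\ge0$ let
\[
T_x(y)=1+x+\frac{y^{d-1}-1}{d-1},\qquad \Phi_x(s)=\lim_{j\to\infty}\frac{\log T_x^{\circ j}(e^s)}{(d-1)^j},\qquad \mu(x)=\Phi_x(\log(1+x)).
\]
On $[1,\infty)$ the ratio $T_x(y)/y^{d-1}$ decreases from $1+x$ to $\frac1{d-1}$. So the limit exists, and $|\Phi_x(s)-s|$ is bounded in terms of $x$. The iterates $T_x^{\circ j}$ are polynomials with non-negative coefficients, so $\Phi_x$ is increasing and convex. Moreover, $\Phi_x(\log T_x(e^s))=(d-1)\Phi_x(s)$. Put
\[
\Lambda_x(\beta)=2\big(\Ent(\beta)+\beta\log x-\mu(x)\big).
\]
The next two lemmas are proved in Appendices \ref{a:mu} and \ref{a:patch}.

\begin{lemma}\label{l:mu}
Let $d\in\{3,4\}$. Then $\mu(x)\to0$ as $x\to0$. For every $\beta\in(0,1]$ there is an $x>0$ such that $\Lambda_x(\beta)>q-\KL(\beta\|q)$ for all $q\in[0,1]$.
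\end{lemma}

\begin{lemma}\label{l:patch}
There is a constant $C$ such that the following holds. Let $w_1,\dots,w_s$ be a random sequence in which each term, given the earlier ones, takes each value in $[t]$ with probability at least $p$. Let $1\le k_0\le t^2/4$ and $s\ge Cp^{-1}\sqrt{k_0}\log(t^2/k_0)$. Then, with probability $1-o(1)$ as $t\to\infty$, every graph on $[t]$ with at most $k_0$ edges has the following property. After deleting at most $2\sqrt{k_0}$ vertices, we can assign pairwise disjoint intervals of the sequence to the remaining edges, so that both ends of each edge occur in its interval.
\end{lemma}

\section{Complete minors in random pairings}\label{s:pair}
All our lower bounds follow from the next theorem.

\begin{theorem}\label{t:pair}
There is a $\xi\in(0,0.01)$ such that for every $\gamma>0$ there is a $\theta>0$ with the following property. Let $d\in\{3,4\}$, and let $(d_v)_{v\in V}$ be a degree sequence on $N$ vertices such that
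\begin{equation}\label{e:near}
\min_v d_v\ge3\qquad\text{and}\qquad\sum_{v:\,d_v\ne d}2^{d_v}\le\xi N.
\end{equation}
Let $X=\frac12\sum_v(d_v-2)$, and let $G$ be the multigraph of a $\theta$-smooth random pairing. Then $h(G)\ge(1-\gamma)\sqrt{2X}$ with probability $1-o(1)$ as $N\to\infty$.
\end{theorem}

By \eqref{e:near} we have $\sum_v d_v\le5N$, $N/2\le X\le 3N/2$ and $\sum_v2^{d_v}\le17N$. Hence the maximum degree $\Delta$ is $O(\log N)$, and by Jensen's inequality any $k$ vertices have degree sum at most $k\log_2(17N/k)$.

Throughout this section $\delta>0$ is a sufficiently small constant, and
\[
L=\delta^{-5},\qquad D=\delta^{-1/4},\qquad\eta=1.1^{-D}.
\]
It is important that $\eta$ is smaller than any fixed power of $\delta$. Let $t$ be the largest integer with $M:=\binom t2\le X-2\sqrt\delta N$. In expressions such as $O(\delta N)$, which display a dependence on $\delta$, the implicit constants are absolute.

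\subsection{Almost complete minors}
Let $V'\subseteq V$ satisfy $|V\setminus V'|\le3\delta N$. Let $R$ be a set of at least $\delta N/4$ half-edges at vertices outside $V'$, which we call \emph{roots}. Note that $|R|=O(\delta\log(1/\delta)N)$. Suppose that $r\ge|R|-\delta^6N$ of the roots are \emph{named} $1,\dots,r$. Let $\pi$ be a uniform pairing of the roots and the half-edges at $V'$, whose total number we assume to be even. Independently, let $\sigma\colon[r]\to[t]$ be a uniform random labelling.

A \emph{cell} consists of a named root $i$ and a connected subset of $V'$ which has degree sum at most $3L$ and contains the partner of $i$. Its label is $\sigma_i$. A family of vertex-disjoint cells \emph{covers} a pair of distinct labels if some edge joins two of its cells with these labels. Let $f(\pi,\sigma)\le M$ be the largest number of pairs covered by such a family.

\begin{theorem}\label{t:almost}
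For large $N$ we have $\Prob(f<M-\delta^{40}N)\le e^{-3\eta N}$.
\end{theorem}

The proof uses the following bound on the correlation between two covering events. Let $Q$ be a multigraph on $[r]$, identified with its edge set, let $J\subseteq Q$, and let $\phi\colon[r]\to[K]$. A \emph{block} is an unordered pair $b$ of possibly equal elements of $[K]$. Let $Q_b$ and $J_b$ be the sets of edges of $Q$ and $J$ which $\phi$ maps to $b$, and put
\[
g_\phi(Q,J)=\sum_{b:\,Q_b\ne\emptyset}|Q_b|\,I\big(|J_b|/|Q_b|\big),\qquad\text{so that}\quad 0\le g_\phi(Q,J)\le|J|.
\]
We say that $\sigma$ maps $Q$ \emph{onto} $K_t$ if every edge of $K_t$ is the image of an edge of $Q$.

\begin{theorem}\label{t:label}
For all $L,\eta>0$ there is a $K_0$ such that the following holds for large $t$. Let $r\le M=\binom t2$, and let $Q,Q'$ be simple graphs on $[r]$, each with $M$ edges and maximum degree at most $L$. Then a uniform $\sigma\colon[r]\to[t]$ maps both $Q$ and $Q'$ onto $K_t$ with probability at most
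\[
e^{-2M+\eta M}\sum_{K\le K_0}K^{-r}\sum_{\phi\colon[r]\to[K]}e^{g_\phi(Q,Q\cap Q')}.
\]
\end{theorem}

\subsection{A random spanning forest}
Each vertex of $V'$ will choose one of its half-edges as its \emph{pointer}. Start a walk at the first vertex of $V'$ without a pointer. The current vertex chooses its pointer uniformly among its half-edges, excluding the one by which the walk arrived, and we reveal the partner of the pointer. If the partner belongs to a vertex of $V'$ without a pointer, then the walk moves there. Otherwise the walk ends and we start the next one.

Let $F$ consist of all the pointers and their partners. Exactly one new pair is revealed for each vertex, and we call the remaining half-edges \emph{free}. Their number is
\[
2M_0:=|R|+\sum_{v\in V'}(d_v-2)=2X+O(\delta\log(1/\delta)N)\ge N/2.
\]
Following the pointers from a vertex leads to a root or to a cycle. This divides $F$ into \emph{rooted components}, one for each root, and \emph{cyclic components}. The \emph{depth} of a free half-edge in a rooted component is the number of vertices of $V'$ on its path to the root.

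A free half-edge is \emph{usable} if it has depth at least $D$, and its component has a named root and at most $L$ free half-edges. A rooted component with $y$ free half-edges satisfies $\sum(d_v-2)=y-1$. So a component with a usable half-edge is a cell with at most $L$ vertices. We call $F$ \emph{typical} if at most $\sqrt\delta N$ free half-edges are not usable. Let $\rho_v=1/(d_v-1)$.

\begin{lemma}\label{l:forest}
\begin{enumerate}[(i)]
\item Given $F$, the free half-edges are paired uniformly.
\item Given $\pi$, the vertices of a set $U$ choose prescribed pointers with probability at most $\prod_{v\in U}\rho_v$.
\item $F$ is typical with probability at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the process reveals only the pairs of $F$. Part (ii) holds because each vertex chooses once, uniformly among at least $d_v-1$ options.

For (iii), call an unrevealed half-edge \emph{open} if it is a root or belongs to a completed walk. Let $S$ be the number of open half-edges, and let $Y$ be the sum, over the current components, of the square of their number of open half-edges. A walk $v_1\dots v_j$ increases $S$ by $z=\sum_i(d_{v_i}-2)$. In particular $S\ge|R|$, so each step ends the walk with probability at least $\delta/20$. The degree of the next vertex has conditional second moment at most $\sum_vd_v^3/(2M_0)=O(1)$. By Minkowski's inequality $\E z^2=O(d_{v_1}^2+\delta^{-2})$, and so the sum over all walks satisfies $\E\sum z^2=O(\delta^{-2}N)$.

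A walk either forms a cyclic component with $z$ open half-edges, or attaches itself to a uniformly random open half-edge. In both cases, given its vertices, the new value of $Y$ has expectation at most $Y(1+2z/S)+z^2$. Hence $Y/S^2$ increases in expectation by at most $z^2/|R|^2$. Initially $Y/S^2=1/|R|$, so at the end $\E Y=O(\delta^{-4}N)$. Thus in expectation $O(\delta N)$ free half-edges lie in components with more than $L$ of them.

The expected number of cyclic components is at most $\E\sum z(z+1)/(2M_0)=O(\delta^{-2})$, and at most $\delta^6N$ roots are unnamed. Those of these components which have at most $L$ free half-edges contribute $O(\delta N)$ in expectation.

Finally, fix $\pi$, a root and $j\ge1$. The sum of $(d_{v_j}-1)\prod_{i\le j}\rho_{v_i}$ over all paths $v_1\dots v_j$ from this root is at most $1$, as each term is the probability that a non-backtracking walk follows the path. By (ii), the expected number of free half-edges of depth less than $D$ is at most $D|R|=O(\delta^{3/4}\log(1/\delta)N)$. Markov's inequality completes the proof.
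\end{proof}

Let $M^+=M+N^{0.9}$. If $F$ is typical, then at least $M_0-\sqrt\delta N\ge M^+$ pairs of $\pi$ consist of two usable half-edges, and we let $Q$ be a uniformly random set of $M^+$ such pairs. Otherwise let $Q=\emptyset$. Replacing each half-edge by the root of its component, we also regard $Q$ as a multigraph on $[r]$ with maximum degree at most $L$. A non-loop edge of $Q$, together with the paths in $F$ from its two half-edges, forms a path between two roots, which we call its \emph{route}.

\subsection{The overlap of two forests}
Given $\pi$, let $(F',Q')$ be an independent copy of $(F,Q)$. Let $J$ be the set of non-loop edges of $Q$ whose route is also the route of an edge of $Q'$.

Let $B$ be a set of free half-edges in rooted components of $F$, and let $U(B)\subseteq V'$ be the set of vertices on their paths to the roots. The \emph{tail} of $\alpha\in B$ consists of the vertices which lie on the path from $\alpha$ and on no other of these paths. It is an initial segment of the path from $\alpha$, say with $\ell_\alpha$ vertices. Put
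\[
\omega(B)=\prod_{v\in U(B)}\rho_v\prod_{\alpha\in B}(1+\ell_\alpha).
\]

\begin{lemma}\label{l:shared}
Condition on $\pi,F,Q$. If $A\subseteq Q$ has half-edge set $B$, then $\Prob(A\subseteq J)\le\omega(B)$.
\end{lemma}

\begin{proof}
Suppose that $A\subseteq J$, and let $e\in A$. On the route of $e$, the pointers of $F$ point away from $e$ and those of $F'$ point away from some pair $e'$. So they agree except on the segment $v_1\dots v_j$ between $e$ and $e'$, where they are reversed. Here $v_1$ carries a half-edge $\alpha$ of $e$.

A route of $Q'$ contains the $F'$-pointer of each of its vertices. Hence any route of $A$ through some $v_i$ contains $v_i,\dots,v_1$ and $e$. A route of $Q$ contains only one pair which is free in $F$, so this is the route of $e$. Thus $v_1\dots v_j$ is an initial segment of the tail of $\alpha$. It follows that there are at most $\prod_\alpha(1+\ell_\alpha)$ possibilities for the pointers of $F'$ on $U(B)$, and we apply Lemma \ref{l:forest}(ii).
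\end{proof}

\begin{lemma}\label{l:tree}
For every $x>0$ there is a $C_x$ such that the following holds. Consider a rooted component with $y$ free half-edges, whose vertices of degree other than $d$ have degree sum $z$. Summing over all sets $B$ of its free half-edges,
\[
\sum_Bx^{|B|}\omega(B)\le\exp\big(\mu(x)y+C_x(1+z)\big).
\]
\end{lemma}

\begin{proof}
We regard the factor $\prod(1+\ell_\alpha)$ as counting the choices of a marked initial segment in each tail. For a half-edge $c$ of the component which is not a pointer, let $Y_c$ be the corresponding sum for the subtree hanging from $c$. If $c$ is free, then $Y_c=1+x$. Otherwise $c$ is paired with the pointer of a vertex $v$, with other half-edges $c_1,\dots,c_{d_v-1}$, and
\[
Y_c=1+x+\rho_v\Big(\prod_iY_{c_i}-1\Big).
\]
Indeed, the first term counts $B=\emptyset$, and the last counts the other choices in which $v$ is unmarked. If $v$ is marked, then $B$ is a single half-edge and its whole path is marked. These choices contribute $x$, since the products $\prod\rho_u$ over all these paths sum to $1$.

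Write $s_c=\log Y_c$. If $d_v=d$, then $Y_c=T_x(e^{\bar s})$, where $\bar s$ is the mean of the $s_{c_i}$. By convexity,
\[
\Phi_x(s_c)=(d-1)\Phi_x(\bar s)\le\sum_i\Phi_x(s_{c_i}).
\]
If $d_v\ne d$, then $s_c\le\log(1+x)+\sum_is_{c_i}$. As $|\Phi_x(s)-s|$ is bounded, $\Phi_x(s_c)$ then exceeds $\sum_i\Phi_x(s_{c_i})$ by at most $C_xd_v$. The lemma follows by induction, using this boundedness once more at the root.
\end{proof}

\begin{lemma}\label{l:overlap}
If $\xi$ is a sufficiently small absolute constant, then for every fixed $K$, large $N$ and every $\phi\colon[r]\to[K]$ we have $\E\, e^{g_\phi(Q,J)}\le3e^{\eta r}$.
\end{lemma}

\begin{proof}
Let $a=10^{-6}$. We split the expectation according to whether $|J|\le aM_0$.

\textbf{Small overlaps:} We first show that for $x=1/200$, summing over all sets $B$ of usable half-edges,
\begin{equation}\label{e:small}
\E\sum_Bx^{|B|}\omega(B)\le(1+\eta)^r.
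\end{equation}
The paths from $B$ form a possibly empty plane tree at each named root. The \emph{shape} of $B$ records the degree of each vertex in these trees. It also records, for each non-pointer half-edge of such a vertex in order, whether it lies in $B$, leads to a further vertex of $U(B)$, or neither. Given $\pi$, the shape determines $B$ and the pointers on $U(B)$.

Fix a shape and reveal $\pi$ along it, starting from the roots. At each step we reach a new vertex of degree $j$ with probability at most $\nu_j$, where $\nu_d=1$ and $\nu_j=2j|\{v:d_v=j\}|/N$ for $j\ne d$. By Lemma \ref{l:forest}(ii), the shape occurs with probability at most $\prod_v\nu_{d_v}\rho_v$.

We have $1+\ell\le5\cdot1.1^\ell$, the tails are disjoint, and each non-empty tree has at least $D$ vertices. So the contribution of a shape to \eqref{e:small} is at most a product with a factor $5x$ for each element of $B$, a factor $1.21\nu_j(j-1)^{-2}$ for each vertex of degree $j$, and a factor $\eta$ for each non-empty tree. Leaving out this last factor, the total weight of the non-empty trees hanging from one half-edge is at most $0.1$. This follows by induction on the height, since by \eqref{e:near}
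\[
5x+\sum_j\frac{1.21\nu_j}{(j-1)^2}\big(1.1^{j-1}-1\big)\le0.025+0.064+\xi\le0.1 .
\]
This proves \eqref{e:small}.

Given $F$, a set of $2k$ free half-edges is paired within itself with probability at most $(k/M_0)^k$. So Lemma \ref{l:shared} and \eqref{e:small} give $\Prob(|J|\ge k)\le(40000k/M_0)^ke^{\eta r}$. Since $g_\phi\le|J|$, small overlaps contribute at most $\sum_{k\ge0}(0.04e)^ke^{\eta r}\le2e^{\eta r}$.

\textbf{Large overlaps:} For a vector $q=(q_b)$, let $A\subseteq Q$ contain each edge of $Q_b$ independently with probability $q_b$. If $|J_b|=q_b|Q_b|$ for all $b$, then
\[
e^{g_\phi(Q,J)}=e^{\sum_bq_b|Q_b|}\,\Prob(A\subseteq J\mid Q,J).
\]
There are $N^{O(K^2)}$ relevant vectors $q$. Let $B$ be the half-edge set of $A$. By Lemma \ref{l:shared}, it is enough to show, uniformly over deterministic $q$, that
\begin{equation}\label{e:large}
\E\Big[e^{\sum_bq_b|Q_b|}\,\omega(B)\,;\ \sum_bq_b|Q_b|\ge aM^+\Big]\le e^{-\Omega(N)}.
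\end{equation}

Condition on a typical $F$, on the half-edge set of $Q$, and on the numbers $|Q_b|$. The \emph{class} of a component, and of its half-edges, is the value of $\phi$ at its root. Let $n_i$ be the number of half-edges of $Q$ in class $i$, and let $q_i$ be the average of $q_b$ over them. Then $\sum_bq_b|Q_b|=\sum_in_iq_i/2$.

Let $B_i$ be the part of $B$ in class $i$, and write $|A_b|=\beta_b|Q_b|$ and $|B_i|=\beta_in_i$. By the Chernoff bound and convexity, each of the $N^{O(K^2)}$ possible vectors $(\beta_b)$ has probability at most
\[
\exp\Big(-\sum_b|Q_b|\KL(\beta_b\|q_b)\Big)\le\exp\Big(-\sum_i\frac{n_i}2\KL(\beta_i\|q_i)\Big).
\]
Condition also on $(\beta_b)$. By Lemma \ref{l:forest}(i), the distribution of $(Q,A)$ is invariant under permutations of the half-edges of $Q$ within each class. So the $B_i$ are independent uniform subsets of the given sizes.

Now $\omega(B)=\prod_i\omega(B_i)$ and $\binom{n_i}{\beta_in_i}\ge e^{n_i\Ent(\beta_i)}/(n_i+1)$. Multiplying the bound of Lemma \ref{l:tree} over the components of class $i$, and enlarging $C_x$, we get for any $x>0$
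\[
\E\,\omega(B_i)\le(n_i+1)\exp\Big(-\frac{n_i}2\Lambda_x(\beta_i)+C_xz_i\Big).
\]
Here $z_i$ counts, in class $i$, the roots, the half-edges at vertices of degree other than $d$, and the free half-edges outside $Q$. Thus $\sum_iz_i=O((\xi+\sqrt\delta)N)$.

The function $\Psi_x(q,\beta)=q-\KL(\beta\|q)-\Lambda_x(\beta)$ is upper semicontinuous on $[0,1]^2$. By Lemma \ref{l:mu}, $\inf_x\Psi_x(q,\beta)$ is negative if $\beta>0$, and is at most $q+\log(1-q)$ if $\beta=0$. So it is never positive, and it is negative when $q>0$. By compactness there are an absolute constant $c>0$ and an absolute finite set $\mathcal X$ such that $\min_{x\in\mathcal X}\Psi_x$ is at most $-c$ when $q\ge a/2$, and at most $ca/4$ everywhere.

If $\sum_bq_b|Q_b|\ge aM^+$, then the classes with $q_i\ge a/2$ contain a proportion at least $a/2$ of the half-edges of $Q$. Choosing the best $x\in\mathcal X$ for each class, we see that the left side of \eqref{e:large} is at most
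\[
N^{O(K^2)}\exp\Big(-\frac{ca}4M^++O\big((\xi+\sqrt\delta)N\big)\Big).
\]
The constants in the exponent do not depend on $K$, so \eqref{e:large} holds for small $\xi$ and $\delta$.
\end{proof}

\subsection{The second moment: proof of Theorem \ref{t:almost}}
Let $Z=Z(\pi,\sigma)$ be the conditional probability, given $\pi$ and $\sigma$, that $\sigma$ maps $Q$ onto $K_t$. If $Z>0$, then $f=M$.

Condition on a typical $F$ and on the half-edge set of $Q$. The number of these half-edges with a given label is a sum of independent variables with values in $[0,L]$, and its mean is $2M^+/t=t-1+\Theta(N^{0.4})$. By the Chernoff bound, whp every label occurs at least $t-1$ times. In that case fix $t-1$ half-edges of each label. They are paired among themselves with probability $\binom{M^+}M/\binom{2M^+}{2M}=e^{-o(N)}$. So by \eqref{e:Kt},
\[
\E Z\ge e^{-M-o(N)}.
\]

The second moment $\E Z^2$ is the probability that $\sigma$ maps both $Q$ and $Q'$ onto $K_t$. The expected number of collections of $j\le N/\sqrt{\log N}$ disjoint cycles of length at most $4L$ in $V'$ is at most $C^j/j!$, where $C=C(L)$. Hence, outside an event of probability less than $e^{-10N}$, some set of $o(N)$ vertices meets all such cycles. Two different routes between the same roots contain such a cycle in their union, and each vertex or root lies on at most $2L$ routes of $Q$ and $Q'$. So only $o(N)$ pairs of non-loop edges, one from $Q$ and one from $Q'$, have the same ends but different routes.

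If $\sigma$ maps $Q$ and $Q'$ onto $K_t$, then it does the same for some simple subgraphs $\hat Q\subseteq Q$ and $\hat Q'\subseteq Q'$ with $M$ edges each. There are at most $\binom{M^+}M^2=e^{o(N)}$ choices for these. By the previous paragraph, $\hat Q\cap\hat Q'$ and $J$ differ in $o(N)$ edges. As $(y,z)\mapsto yI(z/y)$ is homogeneous and uniformly continuous on $0\le z\le y\le1$, we have $g_\phi(\hat Q,\hat Q\cap\hat Q')=g_\phi(Q,J)+o(N)$ for $K\le K_0$. Since $\sigma$ is independent of $(\pi,F,Q,F',Q')$, Theorem \ref{t:label} and Lemma \ref{l:overlap} give
\[
\E Z^2\le e^{-2M+\eta(M+r)+o(N)}.
\]
Therefore $\Prob(f=M)\ge(\E Z)^2/\E Z^2\ge e^{-2\eta N-o(N)}$.

A cell is incident with at most $3L$ edges. In a family of disjoint cells, a switching affects at most four cells and a change of one label affects at most one. So Lemma \ref{l:azuma} applies with $b=12L$ and $m+r\le4N$, and gives
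\[
\Prob\big(|f-\E f|\ge60L\sqrt\eta N\big)\le e^{-3\eta N}<\Prob(f=M).
\]
It follows that $\E f\ge M-60L\sqrt\eta N$. Since $120L\sqrt\eta\le\delta^{40}$ for small $\delta$, the same inequality proves the theorem.\qed

\subsection{Completing the minor: proof of Theorem \ref{t:pair}}
Choose $\delta$ small in terms of $\gamma$, and let $\theta=\eta$, so that $e^\theta\le2$.

\textbf{Finding a path:} We use depth-first search, as in \cite{AKS}. If the stack is empty, then we push an undiscovered vertex. If the top vertex has no unrevealed half-edge, then we pop it. Otherwise we reveal the partner of one of its half-edges. If this belongs to an undiscovered vertex, then we push that vertex, and if not, the pair is a \emph{failure}. We stop after revealing $k=\delta N$ pairs. Each is a failure with conditional probability $O(\delta\log(1/\delta))$, so whp the number $y$ of failures is at most $k/100$.

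A popped vertex has at least two half-edges which lie in a failure or lead to a popped child. So if $z$ vertices are popped, then $2z\le2y+z$, that is, $z\le2y$. A vertex on the stack with no unrevealed half-edge is incident with a failure or has a popped child, and there are at most $4y$ such vertices. Hence the stack is a path on which at least $k-7y\ge0.9k$ vertices have an unrevealed half-edge.

Let $s=\delta^7N$, and let $P_0$ be an initial segment of this path containing exactly $2s$ such vertices. The rest of the path has $u$ unrevealed half-edges, where $\delta N/2\le u=O(\delta\log(1/\delta)N)$. Cut it into paths $P_1,\dots,P_t$, each with $u/t\pm\Delta$ unrevealed half-edges.

\textbf{Preparing the repairs:} Going along $P_0$, reveal the partner of one unrevealed half-edge at each of $s$ distinct vertices. Let $w_i=a$ if the $i$th partner lies on $P_a$ with $a\in[t]$, and $w_i=0$ otherwise. Each $a\in[t]$ has conditional probability at most $1/t$, so whp none occurs more than $2s/t$ times. As long as this holds, each $a$ has conditional probability at least $\delta/(40t)$. We may continue the sequence artificially if it fails. Hence whp the conclusion of Lemma \ref{l:patch} holds with $k_0=\delta^{40}N$.

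\textbf{Attaching the cells:} Condition on all of the above. Let $V'$ be the set of vertices not met so far, and let $R$ be the set of unrevealed half-edges outside $V'$. Then $|V\setminus V'|\le3\delta N$ and $u-s\le|R|\le u+O(s\log(1/\delta))$. So Theorem \ref{t:almost} applies with $r=u-3s$.

Each $P_a$ has at least $(r+s)/t-\Delta$ roots, and whp a uniform $\sigma\colon[r]\to[t]$ uses no label more often than this. Hence we can fix such a $\sigma$ for which a uniform pairing has $f<M-k_0$ with probability at most $2e^{-3\eta N}$. By symmetry this probability does not depend on how the roots are named, so we may name them in such a way that root $i$ lies on $P_{\sigma_i}$. By smoothness, our pairing has $f<M-k_0$ with probability at most $2e^{-3\eta N+5\theta N/2}=o(1)$.

Take a family of cells covering at least $M-k_0$ pairs, and add each cell with label $a$ to $P_a$. This gives $t$ disjoint connected sets, with at most $k_0$ non-adjacent pairs. By the conclusion of Lemma \ref{l:patch}, after discarding at most $2\sqrt{k_0}$ sets, each remaining non-adjacent pair has its own subpath of $P_0$ adjacent to both of its sets. Adding each subpath to one of these two sets, we obtain
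\[
h(G)\ge t-2\delta^{20}\sqrt N\ge(1-\gamma)\sqrt{2X}.
\]
\qed

\section{The Hadwiger number of sparse random graphs}\label{s:graphs}
The \emph{core} of a graph is its maximal subgraph of minimum degree at least two. In $G(n,p)$ and $G(n,n,p)$, the probability that the core equals a given graph of minimum degree at least two depends only on the vertex set and the number of edges of that graph. So, given its degrees, the core is the multigraph of a uniform pairing, bipartite in the second case, conditioned on being simple. The same is true of $G_{n,d}$. If there are $k$ vertices and $\sum d_v^2=O(k)$, then the probability of being simple is bounded away from zero \cite{Janson,BS}. This will always be the case below, so we may ignore the conditioning.

Following each half-edge at a vertex of degree at least three through the vertices of degree two defines a pairing, whose multigraph is the \emph{kernel}. In the non-bipartite case this pairing is uniform, by symmetry. If a graph or its kernel has Hadwiger number at least four, then their Hadwiger numbers are equal. In all our models whp $L_1$ is the only component of positive excess, by Theorem \ref{t:excess} and \cite{JLR}. In that case the kernel is connected and has excess $X=\exc(L_1)$.

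Suppose that $np\to c>1$, and let $\lambda>0$ solve $\lambda=c(1-e^{-\lambda})$. Then for each $j\ge3$, whp the number $n_j$ of vertices of degree $j$ in the kernel of $G(n,p)$ satisfies
\begin{equation}\label{e:poisson}
n_j=\big(e^{-\lambda}\lambda^j/j!+o(1)\big)n.
\end{equation}
For $np=c$ this follows from \cite[Theorem 1]{DLP}, and the general case follows since $\sum_{i\ge j}n_i$ is monotone in the graph. Kernel degrees are at most the degrees in $G(n,p)$, which are binomial. So the sums $\frac1n\sum_j2^jn_j$ and $\frac1n\sum_jjn_j$ also converge in probability to the corresponding Poisson sums.

\subsection{Attaining the bound: proof of Theorems \ref{t:gnp}--\ref{t:reg}}
All upper bounds follow from \eqref{e:bound}. Theorem \ref{t:reg} is then immediate from Theorem \ref{t:pair}. For the other two theorems we need the following lemma.

\begin{lemma}\label{l:core}
In the setting of Theorem \ref{t:excess}, whp the core has $k$ vertices with $X=o(k)$, and $\sum_{j\ge4}2^jn_j=o(X)$. In the bipartite case each class contains $(1/2-o(1))k$ core vertices of degree two.
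\end{lemma}

\begin{proof}
A standard union bound shows that for every $\gamma>0$ there is a $c>0$ such that whp no set of $i\le cn$ vertices spans $(1+\gamma)i$ or more edges. The core has $k+X$ edges and $X=o(n)$, so whp $k>X/\gamma$. Thus $X=o(k)$. At most $2X$ core vertices have degree above two, and all core degrees are at most $2X+2$. In the bipartite case each class contains at most $(k+X)/2$ core vertices, which gives the last statement.

Condition on the vertex set and the number of edges of the core. Given a vertex $v$ of degree $j\ge4$, detach $j-3$ edges from $v$ and attach them to distinct vertices of degree two, keeping the graph simple and respecting the bipartition if there is one. This can be done in at least $\binom j3(k/3)^{j-3}$ ways. Each graph arises from at most $2X(6X)^{j-3}/(j-3)!$ such operations. Hence $\E n_j\le12X(18X/k)^{j-3}/j!$, and Markov's inequality completes the proof.
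\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gnp}]
By passing to subsequences we may assume that $\epsilon$ converges. If the limit is zero, then whp the kernel satisfies \eqref{e:near} with $d=3$ by Lemma \ref{l:core}. Otherwise, by \eqref{e:poisson}, whp $\sum_{j\ge4}2^jn_j=O(\lambda)n_3$. Since $\lambda\to0$ as $c\to1$, the same conclusion holds if $\epsilon_0$ is small. As $X\to\infty$ and the kernel pairing is uniform, Theorem \ref{t:pair} applies for every $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bip}]
Condition on a degree sequence of the core as in Lemma \ref{l:core}, with $a_1$ and $a_2$ vertices of degree two in the two classes. By Theorems \ref{t:excess} and \ref{t:pair}, it is enough to show that the kernel pairing is $o(1)$-smooth.

Consider a kernel pairing with $m=O(X)$ pairs, of which $m_2$ lie inside the second class. A pair between the classes must be subdivided by equally many vertices from both classes. A pair inside a class needs one additional vertex from the other class. The remaining vertices of degree two form even cycles, whose generating function is $\exp(\sum_i z^i/(2i))=(1-z)^{-1/2}$. So the number of bipartite pairings with this kernel pairing is
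\[
2^{a_1+a_2}\,a_1!\,a_2!\,[z^{j}](1-z)^{-m-1/2},\qquad\text{where } j=a_1-m_2 .
\]
A switching changes $m_2$ by at most one. Consecutive coefficients have ratio $(j+m+\frac12)/(j+1)$, which is $1+o(1)$ since $m=o(a_1)$.
\end{proof}

\subsection{Too few forests: proof of Theorem \ref{t:upper}}
If $c\ge4.5$, then $\lambda>4.4$. By \eqref{e:poisson}, the average degree of the kernel converges to $\E(\mathrm{Po}(\lambda)\mid\mathrm{Po}(\lambda)\ge3)$, which is increasing in $\lambda$ and exceeds $5.04$ at $\lambda=4.4$. So in both cases it is enough to consider a uniform pairing on $N$ vertices with bounded average degree $d\ge5$, not necessarily an integer. Let $X=(d-2)N/2$, $t=(1-\gamma)\sqrt{2X}$ and $M=\binom t2$. We bound the probability that the multigraph is connected and has a $K_t$ minor.

In that case it has a spanning forest of $t$ pairwise adjacent trees. We can specify such a forest by choosing a root in each tree, a pointer at every other vertex, and distinct non-pointer partners for the pointers. As $\prod_v d_v\le d^N$, the expected number of spanning forests with $t$ trees is at most
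\[
N^td^N\,\frac{((d-1)N+t)!}{(2X+2t)!}\cdot\frac{(2X+2t-1)!!}{(dN-1)!!}=e^{\tau(d)N+o(N)},
\]
where $\tau(d)=(d-1)\log(d-1)-\frac{d-2}2\log(d(d-2))$.

Given the forest, the other $X+t$ pairs form a uniform pairing. If the trees are pairwise adjacent, then some set of $2M$ half-edges, $t-1$ from each tree, is paired so as to form $K_t$. By \eqref{e:Kt} this has probability at most
\[
\binom{X+t}Me^{-M+o(N)}=\exp\big(-X+O(\gamma\log(1/\gamma))X\big).
\]
Finally, $\tau(5)<1.484<\frac32$, and $\tau'(d)=\frac1d+\frac12\log\frac{(d-1)^2}{d(d-2)}<\frac12$ for $d\ge5$. So $\tau(d)N\le X-0.016N$, and the probability is exponentially small if $\gamma$ is small.\qed

\section{Counting labellings: proof of Theorem \ref{t:label}}\label{s:count}
Let $H=Q\cup Q'$ and $J=Q\cap Q'$. We call $J$, $Q\setminus J$ and $Q'\setminus J$ the \emph{parts} of $H$. Call $\sigma$ \emph{good} if it maps both $Q$ and $Q'$ onto $K_t$. A good $\sigma$ maps $J$ bijectively to a graph $W$ on $[t]$, and it maps each other part bijectively to the complement of $W$. For $e\in H$, let $W_e$ be $W$ if $e\in J$, and the complement of $W$ otherwise.

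Choose $\kappa$ small in terms of $L$ and $\eta$, and then $\zeta$ small in terms of $\kappa$. By the regularity lemma \cite{Sz}, $W$ has a $\zeta$-regular equipartition $V_1,\dots,V_K$ with $1/\zeta\le K\le K_0$. We sum over the $e^{O(t)}$ possible partitions. For a fixed partition, define $\phi$ by $\sigma_v\in V_{\phi(v)}$. Each $\phi$ has probability at most $K^{-r}e^{O(t)}$, and we condition on it.

If there is a good $\sigma$, then block $b$ contains exactly $|Q_b|$ pairs of labels, and $W$ has density $w_b=|J_b|/|Q_b|$ in it. So the number of possibilities for $W$ is at most
\begin{equation}\label{e:W}
\exp\Big(\sum_b|Q_b|\Ent(w_b)\Big)\le2^M.
\end{equation}
Fix such a $W$ for which the partition is $\zeta$-regular. For $e\in H$, let $p_e$ be the density of $W_e$ in the block of $e$ if this block is a regular pair of distinct classes, and let $p_e=1$ otherwise. The second case applies to $O(\zeta M)$ edges.

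\begin{claim}\label{c:ent}
The conditional probability that $\sigma$ is good and $\sigma(J)=W$ is at most
\[
e^{-3M}+\exp\Big(\frac{\eta M}2+\sum_{uv\in H}\big(\log(p_{uv}+\kappa)-1\big)\Big).
\]
\end{claim}

The theorem follows by multiplying this bound by \eqref{e:W}. Indeed, $w\log(w+\kappa)\le w\log w+\kappa$, and
\[
\Ent(w)+w(\log w-1)+2(1-w)\big(\log(1-w)-1\big)=I(w)-2 .
\]
So the product is at most $e^{-2M}+\exp\big(-2M+g_\phi(Q,J)+\eta M/2+O(\kappa+\zeta)M\big)$.

\begin{proof}[Proof of Claim \ref{c:ent}]
A pair of labels is \emph{popular} if more than $\sqrt t$ two-edge paths of $H$ have these labels at their ends. A vertex $v$ is \emph{tame} if the following hold.
\begin{enumerate}[(i)]
\item The neighbours of $v$ in $H$ have distinct labels, no two of which form a popular pair.
\item For each set $S$ of neighbours of $v$, at most $\big(\prod_{u\in S}(p_{uv}+\zeta)+\zeta\big)|V_{\phi(v)}|$ labels $c\in V_{\phi(v)}$ satisfy $c\sigma_u\in W_{uv}$ for all $u\in S$.
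\end{enumerate}
There are $O(t^{3/2})$ popular pairs, and so there are $e^{o(M)}$ possibilities for the set of popular pairs. If we use a fixed such set in (i), then tameness of $v$ depends only on the labels of its neighbours, and (i) fails with probability $o(1)$.

To estimate (ii), reveal the labels of $S$ one at a time. While at least $\zeta|V_{\phi(v)}|$ candidates $c$ remain, regularity shows that $\sigma_u$ keeps a proportion at most $p_{uv}+\zeta$ of them, except with probability $\zeta$. So (ii) fails with probability at most $2L4^L\zeta$.

Any $\kappa M$ vertices include $\kappa M/(5L^2)$ with pairwise disjoint neighbourhoods. Hence the probability that more than $\kappa M$ vertices are not tame is at most
\[
e^{o(M)}2^r(3L4^L\zeta)^{\kappa M/(5L^2)}\le e^{-3M}.
\]

Let $\Sigma$ be the set of the remaining good labellings with this $\phi$ and $W$, and suppose that it is non-empty. Now take $\sigma$ uniformly from $\Sigma$, and give the vertices independent uniform times in $[0,1]$. Let $N_v$ count the labels $c\in V_{\phi(v)}$ such that, for each earlier neighbour $u$ of $v$, the pair $c\sigma_u$ lies in $W_{uv}$ and is not the image of an edge which is in the same part as $uv$ and has both ends earlier than $v$. This set of labels is determined by the times and the earlier labels, and it contains $\sigma_v$. By the chain rule for entropy, $\log|\Sigma|\le\sum_v\E\log N_v$.

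Fix $\sigma$, a tame vertex $v$, its time $y$, and the set $S$ of its earlier neighbours. For a label $c$ counted in (ii) and $u\in S$, let $e_u$ be the unique edge in the part of $uv$ whose image is $c\sigma_u$. If $e_u$ meets $v$ or a neighbour of $v$, then $c$ is the label of a vertex within distance two of $v$. If $e_u$ meets $e_{u'}$, then they form a path with labels $\sigma_u,c,\sigma_{u'}$. By (i), these two cases account for $O(\sqrt t)$ labels $c$. Every other $c$ is counted by $N_v$ with probability $(1-y^2)^{|S|}$. So for $S\ne\emptyset$,
\[
\frac{\E N_v}{|V_{\phi(v)}|}\le\prod_{u\in S}(1-y^2)(p_{uv}+\zeta)+2\zeta\le\prod_{u\in S}(1-y^2+\kappa)(p_{uv}+\kappa),
\]
provided that $2\zeta\le\kappa^{4L}$. The final bound is trivial for $S=\emptyset$.

Each neighbour lies in $S$ with probability $y$, so Jensen's inequality gives
\[
\E\log\frac{N_v}{|V_{\phi(v)}|}\le\frac12\sum_{u:\,uv\in H}\Big(\log(p_{uv}+\kappa)+\int_0^1\log(z+\kappa)\,dz\Big).
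\]
The integral is $-1+O(\kappa\log(1/\kappa))$. If $v$ is not tame, then the left side is at most zero, and so the inequality holds with an additional term $2L\log(1/\kappa)$. Summing over $v$,
\[
\log\frac{|\Sigma|}{\prod_v|V_{\phi(v)}|}\le\sum_{uv\in H}\big(\log(p_{uv}+\kappa)-1\big)+O\big(L\kappa\log(1/\kappa)\big)M,
\]
which proves the claim.
\end{proof}

\section{Discussion}\label{s:disc}
We have shown that the excess determines the Hadwiger number of $G(n,c/n)$ through \eqref{e:bound} for $1<c\le1+\epsilon_0$, and that it does not do so for $c\ge4.5$. Our $\epsilon_0$ is small and we have not computed it. The proofs suggest the following description of the point where the behaviour changes.

\begin{conjecture}
Fix $c>1$. The bound \eqref{e:bound} is whp asymptotically attained by the giant component of $G(n,c/n)$ if and only if whp its kernel has at least $e^{(1-o(1))X}$ spanning trees, where $X$ is its excess.
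\end{conjecture}

Beyond this point we do not expect the first moment bound to be sharp, since redundant edges allow many local modifications of a minor.

\begin{question}
Do $h(G(n,c/n))/\sqrt n$ and $h(G_{n,d})/\sqrt n$ converge in probability for all $c>1$ and $d\ge5$?
\end{question}

Finally, the count of forests has exponential room to spare for $d=3$ and $d=4$, so the error term in Theorem \ref{t:reg} may be much smaller than we have shown.

\begin{question}
Is $h(G_{n,3})=\sqrt n+O(1)$ whp?
\end{question}

\appendix
\section{Proof of Lemma \ref{l:mu}}\label{a:mu}
The concave function $q\mapsto q-\KL(\beta\|q)$ is maximised at $q=\sqrt\beta$. So we must find an $x$ with $\psi(\beta)+\beta\log x>\mu(x)$, where
\[
\psi(\beta)=\Ent(\beta)-\tfrac12\Big(\sqrt\beta-\beta\log\sqrt\beta-(1-\beta)\log(1+\sqrt\beta)\Big).
\]
With $q=\sqrt\beta$ we have $2\psi'(\beta)=\log\big((1-q)^2(1+q)/q^3\big)$, which is decreasing. Hence $\psi$ is concave, and for a fixed $x$ it is enough to check the inequality at the ends of an interval.

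Let $k=d-1$ and $Y_j=Y_j(x)=T_x^{\circ j}(1+x)$. The sequence $Y_j$ increases, so $Y_{j+1}/Y_j^k$ decreases. Therefore, for every $j\ge0$,
\begin{equation}\label{e:mubound}
\mu(x)=\frac{\log Y_j}{k^j}+\sum_{i\ge j}\frac{\log(Y_{i+1}/Y_i^k)}{k^{i+1}}\le\frac{\log(Y_{j+1}/Y_j)}{(k-1)k^j}.
\end{equation}
In the following table, the upper bounds on $\mu$ come from \eqref{e:mubound} with the stated values of $j$. The last row is a lower bound at both ends of the stated interval.
\[
\begin{array}{c|cccccc}
x&0.1&0.25&0.6&1.5&5&30\\ \hline
j\text{ for }k=2,\ 3&8,\ 3&5,\ 2&3,\ 1&2,\ 1&1,\ 1&0,\ 0\\
\mu(x)\le&0.0061&0.049&0.190&0.511&1.270&2.890\\
\beta\in&&[0.04,0.16]&[0.16,0.36]&[0.36,0.64]&[0.64,0.9]&[0.9,1]\\
\psi(\beta)+\beta\log x\ge&&0.067&0.225&0.547&1.308&2.901
\end{array}
\]
This deals with $\beta\ge0.04$.

The function $Y_j(x)-1$ is a polynomial in $x$ with non-negative coefficients and lowest term $(j+1)x$. Let $j=4$ if $k=2$, and $j=3$ if $k=3$. Then $Y_j(0.05)<1.3$, so for $x\le0.1$ we have $Y_j(x/2)\le1+3x\le Y_2(x)$. By monotonicity $\mu(x/2)\le k^{2-j}\mu(x)\le\mu(x)/3$. Hence $\mu(0.1\cdot2^{-i})\le0.0061\cdot3^{-i}$ for all $i\ge0$, and in particular $\mu(x)\to0$.

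For $\beta\le0.04$, the inequalities $\log(1+q)\ge q-q^2/2$ and $-\log(1-\beta)\ge\beta$ give $\psi(\beta)\ge0.75\beta\log(1/\beta)+0.61\beta$. Choose $i\ge0$ with $0.01\le3^i\beta\le0.04$, and let $x=0.1\cdot2^{-i}$. As $0.75\log3>\log2$,
\[
\psi(\beta)+\beta\log x\ge(0.75\log25+0.61-\log10)\beta\ge0.0072\cdot3^{-i}>\mu(x).
\]
\qed

\section{Proof of Lemma \ref{l:patch}}\label{a:patch}
By randomly replacing some terms by blanks, we may assume that the terms are independent and take each value in $[t]$ with probability exactly $p$.

Suppose that the current graph has $k\ge1$ edges. If some vertex has degree at least $\sqrt k$, then we delete it. This reduces $\sqrt k$ by at least $1/2$, so at most $2\sqrt{k_0}$ vertices are ever deleted. Otherwise we make a \emph{trial}: we read the next $2\ell$ terms, where $\ell=\lceil1/(p\sqrt k)\rceil$. If they include both ends of an edge, then we assign this interval to one such edge and remove that edge.

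Since $p\sqrt k\le1$, we have $1\le\ell p\sqrt k\le2$. Let $T$ count the pairs of positions, one in each half of the interval, whose terms form an edge. Then $2\le\E T=2k\ell^2p^2\le8$, and
\[
\E T^2\le\E T+(\E T)^2+2\ell^3p^3\sum_a\deg(a)^2\le8+64+32.
\]
So a trial succeeds with probability at least $(\E T)^2/\E T^2>1/30$.

For $j=\lceil\log_2k_0\rceil,\dots,0$, \emph{stage $j$} lasts while $2^{j-1}<k\le2^j$. A trial in this stage reads at most $6/(p2^{j/2})$ terms. We reserve for the stage its own segment of the sequence, long enough for $m_j=\lceil480\cdot2^j\log(et^2/2^j)\rceil$ trials. The segments have total length $O(p^{-1}\sqrt{k_0}\log(t^2/k_0))$.

For a fixed graph at the start of stage $j$, at most $2^j\le m_j/60$ successes are needed. By the Chernoff bound, the segment is insufficient with probability at most $e^{-m_j/240}$. There are at most $(et^2/2^j)^{2^j}$ graphs on $[t]$ with at most $2^j$ edges. So the probability that some stage fails for some graph is at most $\sum_j(et^2/2^j)^{-2^j}=o(1)$.\qed

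\end{document}
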